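# Sharp solvability of moment-reduced master equations in mean field games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lasry, Lions and Seeger reduce a monotone first-order master equation to a system on the convex set of finitely many moments. They assume that every boundary point of this set is the moment vector of a Dirac mass, which excludes the mean and covariance in every dimension $d\ge2$. We remove this assumption, remove strict monotonicity, and allow degenerate idiosyncratic noise. We show that monotonicity alone does not give global existence, and we characterize when a classical solution exists. For Hamiltonians with power growth in the momentum we prove a dichotomy: if a single characteristic survives for time $T$, then a classical solution exists up to time $T$ on the whole interior of the moment set. For convex Hamiltonians with costs bounded below and non-explosive uncontrolled dynamics, the solution exists for all times and all measures. No growth condition is imposed on the coupling.

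## 1. Setting and previous results

Let $\mathcal P_k$, $k\ge1$, be the set of probability measures on $\mathbb R^d$ with finite $k$-th moment. The data are a Hamiltonian $H(x,m,p)$ that is $C^1$ in $p$, a positive semidefinite symmetric matrix $a(x,m)$, and a terminal cost $G(x,m)$. With $\tau$ the remaining time, the master equation is

$$
\begin{aligned}
&\partial_\tau U-\operatorname{tr}(aD_x^2U)+H(x,m,D_xU)\\
&\quad+\int\Big[D_pH\big(x',m,D_xU(\tau,x',m)\big)\cdot D_mU-\operatorname{tr}\big(a(x',m)D_{x'}D_mU\big)\Big]m(dx')=0,
\end{aligned}\tag{1}
$$

with $U(0,x,m)=G(x,m)$ and $D_mU=D_{x'}\frac{\delta U}{\delta m}(\tau,x,m,x')$.

Fix $\phi:\mathbb R^d\to\mathbb R^n$, and put $Z(m)=\int\phi\,dm$ and $K=\operatorname{conv}\phi(\mathbb R^d)$. We assume the following throughout.

**(A1)** The map $\phi$ is $C^1$ ($C^2$ if $a\not\equiv0$), and $|\phi(x)|\le C(1+|x|^k)$. The functions $1,\phi_1,\dots,\phi_n$ are linearly independent, and $K$ is closed.

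Thus $K=Z(\mathcal P_k)$ has nonempty interior $K^\circ$. If $m$ has full support, then $Z(m)\in K^\circ$. Linear independence is only a normalization, obtained by taking coordinates on the affine hull of $K$.

**(A2)** There are $C^2$ maps $h_0,h$ on $\mathbb R^{2n}$ and $C^1$ maps $g_0,g$ on $\mathbb R^n$ such that, for all $x$, $m$ and $\psi\in\mathbb R^n$, with $z=Z(m)$,

$$
\begin{aligned}
-\operatorname{tr}\big(aD^2(\psi\cdot\phi)\big)+H\big(x,m,D(\psi\cdot\phi)\big)&=h_0(z,\psi)+\phi(x)\cdot h(z,\psi),\\
G(x,m)&=g_0(z)+\phi(x)\cdot g(z).
\end{aligned}\tag{2}
$$

Define

$$
\mathcal H(y,z,\psi)=h_0(z,\psi)+y\cdot h(z,\psi),\qquad B=D_\psi\mathcal H,\qquad b(z,\psi)=B(z,z,\psi).
$$

Both $\mathcal H$ and $B$ are affine in $y$.

**(A3)** The map $M=(-h,b)$ is monotone on $K\times\mathbb R^n$, and $g$ is monotone on $K$.

The reduced master equation is

$$
\partial_\tau u+(D_zu)\,b(z,u)+h(z,u)=0,\qquad u(0,\cdot)=g. \tag{3}
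$$

**The theorem of Lasry, Lions and Seeger.** Theorem 3.1 of [1] assumes this structure together with three further conditions:

- $a=0$;
- $g$ is strictly monotone;
- $\partial K\subset\phi(\mathbb R^d)$, which implies that $K$ is closed.

It asserts that (3) has a unique classical solution on $[0,T]\times K$, for exactly one choice of boundary values, and that this solution yields a solution of (1). The proof tacitly uses global existence of the characteristics. Example 1 below satisfies all these hypotheses and blows up in finite time, so an additional condition is needed. (We refer throughout to the arXiv version of [1].)

**Other results.** To my knowledge, [1] remains the most general result on reductions of the form (2). The closest other results are these.

- On $K=\mathbb R^n$, systems of the form (3) have global Lipschitz solutions when the data are globally Lipschitz and satisfy a strong monotonicity condition [2, Proposition 1]. Weak monotone solutions are treated in [3].
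- For convex Hamilton–Jacobi equations, which correspond to potential games, there is a global method of characteristics under growth conditions [4].
- Graber and Mészáros [5] reduce certain games with purely terminal interaction to scalar transport equations. Linear-quadratic games with nonlinear dependence on means are treated in [6].
- For (1) without reduction, global classical solutions are known for separable Lasry–Lions monotone data with nondegenerate noise [7], and for displacement monotone data without idiosyncratic noise [8]. Both results require bounds on derivatives of the data that are uniform in the measure.

## 2. Results

An *equilibrium of length $\tau$ from $z_0$* is a $C^1$ path $w=(z,\psi):[0,\tau]\to K\times\mathbb R^n$ with $z(0)=z_0$ and

$$
\dot z=-b(w),\qquad \dot\psi=h(w),\qquad \psi(\tau)=g(z(\tau)). \tag{4}
$$

Let $\Omega_\tau$ be the set of such $z_0$, and let $\Omega=\{(\tau,z):\tau\ge0,\ z\in\Omega_\tau\}$.

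More generally, let $\sigma=(r,s)\in C([0,\tau];\mathbb R^n)\times\mathbb R^n$. A *$\sigma$-path* is a solution in $K\times\mathbb R^n$ of

$$
\dot z=-b(w),\qquad \dot\psi=h(w)+r(t),\qquad \psi(\tau)=g(z(\tau))-s. \tag{5}
$$

It is a *subequilibrium* if $r(t)\cdot y$ and $s\cdot y$ are bounded below for $(t,y)\in[0,\tau]\times K$. This means that $\psi(t)\cdot\phi(x)$, up to an additive function of $t$, is a subsolution of the player's Hamilton–Jacobi problem. Every equilibrium is a subequilibrium.

**Theorem 1 (the maximal solution).** Assume (A1)–(A3).

**(a)** An equilibrium is determined by $(\tau,z_0)$, and $\Omega$ is relatively open in $[0,\infty)\times K$. The functions
$$u(\tau,z_0)=\psi(0),\qquad u_0(\tau,z_0)=g_0(z(\tau))-\int_0^\tau h_0(w)\,dt$$
are $C^1$ on $\Omega$. The function $u$ solves (3) and is monotone in $z$. The function
$$U(\tau,x,m)=u_0(\tau,Z(m))+\phi(x)\cdot u(\tau,Z(m))$$
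is a classical solution of (1) wherever $(\tau,Z(m))\in\Omega$.

**(b)** We have $\Omega_\tau\cap K^\circ=(\operatorname{conv}\Omega_\tau)^\circ$. Moreover, $|u(\tau,z)|\to\infty$ when $z\in\Omega_\tau$ tends to a point of $K\setminus\Omega_\tau$.

**(c)** A point of $K^\circ$ lies in $\Omega_\tau$ if and only if a subequilibrium of length $\tau$ starts there. If one starts at $z_0\in\partial K$, then $z_0\in\overline{\Omega_\tau}$.

**(d)** Let $K'=K$ or $K'=K^\circ$. Equation (3) has a $C^1$ solution on $[0,T]\times K'$ if and only if $K'\subset\Omega_\tau$ for all $\tau\le T$. That solution is unique, with no boundary or growth condition.

This identifies the condition missing from [1]. If $\partial K\subset\phi(\mathbb R^d)$, then by (b) and (d), equation (3) is solvable on $[0,T]\times K$ exactly when equilibria of all lengths $\tau\le T$ start from every point $\phi(x)$.

The next theorem uses a growth condition in $p$ that is local in $(x,m)$.

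**(C)** There is $q>1$ such that, for each $R$, there is $C_R>0$ with
$$|a(x,m)|\le C_R,\qquad C_R^{-1}|p|^q-C_R\le H(x,m,p)\le C_R(1+|p|^q)$$
whenever $x$ and the support of $m$ lie in the ball of radius $R$.

Both families of examples in [1, §3.3] satisfy (C).

**Theorem 2 (one trajectory suffices).** Assume (A1)–(A3) and (C). There is $T^*\in(0,\infty]$ such that
$$K^\circ\subset\Omega_\tau\quad\text{for }\tau<T^*,\qquad \Omega_\tau=\emptyset\quad\text{for }\tau\ge T^*.$$
Equation (3) has a $C^1$ solution on $[0,T]\times K^\circ$ if and only if at least one subequilibrium of length $T$ exists.

In particular, $T^*=\infty$ if a single measure $m_*$ satisfies
$$b(Z(m_*),0)=0,\qquad \sup_xH(x,m_*,0)<\infty,\qquad \inf_xG(x,m_*)>-\infty.$$

**Theorem 3 (all times and all measures).** Assume (A1)–(A3) and the following.

1. $H$ is convex in $p$.
2. For each $R$ there is $C_R$ such that $H(x,m,0)\le C_R$ and $G(x,m)\ge-C_R$ for all $x$, whenever $|Z(m)|\le R$.
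3. Solutions of $\dot y=-b(y,0)$ starting in $K$ exist for all positive times.

Then $\Omega=[0,\infty)\times K$. Hence $U$ is a classical solution of (1) on $[0,\infty)\times\mathbb R^d\times\mathcal P_k$.

Condition 2 says that the running and terminal costs are bounded below. Condition 3 is automatic if $a$ and $D_pH(x,m,0)$ do not depend on $m$, because $b(\cdot,0)$ is then affine on $K$ by (6) below. Theorem 3 needs neither coercivity nor separability of $H$. Common noise is not treated in this paper.

The proofs use several classical ideas: the Lasry–Lions duality computation [9], continuation for forward-backward systems [10], Nagumo's invariance argument, and the arguments of Minty [11] and Rockafellar [12] on domains and local boundedness of monotone operators. The main new tools are Lemma 4, the logarithmic gain (12), and the adapted comparison path (13).

## 3. Three lemmas

Differentiating (2) with respect to $\psi$ in a direction $\xi$ gives

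$$
\xi\cdot B(\phi(x),Z(m),\psi)=D_pH\big(x,m,D(\psi\cdot\phi)\big)\cdot D(\xi\cdot\phi)-\operatorname{tr}\big(aD^2(\xi\cdot\phi)\big). \tag{6}
$$

**Lemma 1 (invariance).** Let $V(t,y)$ be continuous and locally Lipschitz in $y$. Suppose that for each $t$ and each $y\in K$ we have $V(t,y)=-B(y,z,\psi)$ for some $(z,\psi)\in K\times\mathbb R^n$. Then $K$ is forward invariant under $\dot y=V(t,y)$. Moreover, the differential equations in (5) preserve each of the conditions $z\in K$ and $z\in K^\circ$ forward in time.

*Proof.* Let $\nu$ be an outer normal to $K$ at $y$. Write $y=\sum\lambda_i\phi(x_i)$ as a convex combination with all $\lambda_i>0$. Each $x_i$ maximizes $\nu\cdot\phi$. Hence (6) gives $\nu\cdot B(\phi(x_i),z,\psi)\ge0$, and averaging gives $\nu\cdot V(t,y)\le0$.

Let $\pi$ be the projection onto $K$. Along a solution,
$$\tfrac12\tfrac d{dt}|y-\pi y|^2\le(y-\pi y)\cdot\big(V(t,y)-V(t,\pi y)\big)\le C|y-\pi y|^2.$$
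This proves invariance.

For a solution of the differential equations in (5), the choice $V=-b(y,\psi(t))$ shows that $z$ stays in $K$. Now take $V=-B(y,z(t),\psi(t))$. Its flow consists of invertible affine maps sending $K$ into $K$, and hence $K^\circ$ into $K^\circ$. The path $z$ is one of its orbits. ∎

**Lemma 2 (uniqueness and persistence).** At most one $\sigma$-path starts from a given point. Suppose a $\lambda_0\sigma$-path starts from $z_0\in K$. Then a $\lambda\sigma$-path starts from $z$ for all $(\lambda,z)\in\mathbb R\times K$ near $(\lambda_0,z_0)$, and it depends on $(\lambda,z)$ in a $C^1$ way. When $\sigma=0$, the length $\tau\ge0$ may be varied as well.

*Proof.* Let $J(t)=(J_{ij}(t))_{i,j=1,2}$ be a continuous block matrix with $J+J^T\ge0$ and $J_{22}$ symmetric, and let $A+A^T\ge0$. We claim that the problem

$$
\dot\xi=-J_{21}\xi-J_{22}\eta,\qquad \dot\eta=-J_{11}\xi-J_{12}\eta,\qquad \xi(0)=0,\quad\eta(\tau)=A\xi(\tau) \tag{7}
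$$

has only the zero solution.

Put $\omega=(\xi,\eta)$. The product $\xi\cdot\eta$ vanishes at $0$, is nonnegative at $\tau$, and has derivative $-\omega\cdot J\omega\le0$. Hence $\omega\cdot J\omega\equiv0$, and so $(J+J^T)\omega\equiv0$. The second block row reads $2J_{22}\eta=-(J_{21}+J_{12}^T)\xi$. Therefore
$$\dot\xi=\tfrac12(J_{12}^T-J_{21})\xi,$$
and $\xi\equiv0$. Then $\eta(\tau)=0$ and $\dot\eta=-J_{12}\eta$, so $\eta\equiv0$.

By (A3), $DM$ and $Dg$ have positive semidefinite symmetric parts over $K^\circ$, and by continuity over $K$. The block $D_\psi b$ is a Hessian, hence symmetric. The difference of two $\sigma$-paths from the same point solves (7), with $J$ and $A$ the averages of these Jacobians along segments. This proves uniqueness.

Now solve the differential equations for $\lambda\sigma$ forward from $(z,p)$, and consider the shooting map $\psi(\tau)-g(z(\tau))+\lambda s$. It is defined and $C^1$ near the given solution. Its derivative in $p$ is injective there, by the claim. The implicit function theorem and Lemma 1 finish the proof. ∎

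Write $\Gamma(w,\bar w)=(M(w)-M(\bar w))\cdot(w-\bar w)\ge0$.

**Lemma 3 (a priori bound).** Let the $\sigma$-path $\bar w=(\bar z,\bar\psi)$ be a subequilibrium, and let $w$ be a $\lambda\sigma$-path with $0\le\lambda\le1$. Put $E=(z-\bar z)\cdot(\psi-\bar\psi)$.

(i) We have $E\ge-C$ on $[0,\tau]$, with $C=0$ if $\sigma=0$.

(ii) If $\bar z(0)\in K^\circ$ and $|z(0)|\le R$, then

$$
\sup_{[0,\tau]}|w|+\int_0^\tau\big(|M(w)|+\Gamma(w,\bar w)\big)dt\le C(1+|\psi(0)|). \tag{8}
$$

The constants may depend on $\bar w$ and $R$, but not on $w$ or $\lambda$.

*Proof.* We have
$$\dot E=-\Gamma(w,\bar w)-(1-\lambda)\,r\cdot(z-\bar z)\le-\Gamma(w,\bar w)+C$$
and
$$E(\tau)\ge(1-\lambda)\,s\cdot(z-\bar z)(\tau)\ge-C.$$
These give (i), and also $\int_0^\tau\Gamma(w,\bar w)\,dt\le E(0)+C$.

For (ii), Lemma 1 provides $\varepsilon>0$ such that $w'=\bar w(t)+\varepsilon e$ lies in $K\times\mathbb R^n$ for all $t$ and all unit vectors $e$. The inequality $\Gamma(w,w')\ge0$ can be written as
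$$\varepsilon\,M(w)\cdot e\le\Gamma(w,\bar w)+M(\bar w)\cdot(w-\bar w)-M(w')\cdot(w-w').$$
Thus $|M(w)|\le C(\Gamma(w,\bar w)+1+|w|)$. Since $|\dot w|\le|M(w)|+C$ and $E(0)\le C(1+|\psi(0)|)$, Gronwall's lemma gives (8). ∎

We also use the following compactness fact. A uniformly bounded sequence of $\lambda_j\sigma$-paths with $\lambda_j\to\lambda$ has a subsequence converging to a $\lambda\sigma$-path. This follows from the Arzelà–Ascoli theorem and the closedness of $K$. The same holds for equilibria with converging lengths.

## 4. Proof of Theorem 1

**(a)** Lemma 2 gives uniqueness, openness and regularity. Lemma 3(i) gives monotonicity.

A final segment of an equilibrium is an equilibrium. Hence
$$u(\tau-t,z(t))=\psi(t),\qquad \tfrac d{dt}u_0(\tau-t,z(t))=h_0(w(t)).$$
Differentiating at $t=0$ gives (3) and
$$\partial_\tau u_0+D_zu_0\cdot b(z,u)+h_0(z,u)=0.$$

We have $D_mU=D(\xi\cdot\phi)(x')$, where $\xi=D_z(u_0+\phi(x)\cdot u)$. By (6), the integrand in (1) is $\xi\cdot B(\phi(x'),z,u)$, and its integral is $\xi\cdot b(z,u)$. By (2), the second and third terms of (1) add up to $h_0+\phi(x)\cdot h$. The equations for $u$ and $u_0$ now give (1).

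We record two consequences of openness. A nonempty $\Omega_\tau$ meets $K^\circ$. Also, since $\Omega_0=K$ and final segments of equilibria are equilibria,

$$
\{\tau:\Omega_\tau\ne\emptyset\}=[0,T^*)\quad\text{for some }T^*\in(0,\infty]. \tag{9}
$$

**(b)** Assume $\Omega_\tau\neq\emptyset$, and fix an equilibrium $\bar w$ of length $\tau$ starting in $K^\circ$. Suppose that $z_j\in\Omega_\tau$ converge to $z^*$ and that $u(\tau,z_j)$ has a bounded subsequence. Then (8) and compactness give $z^*\in\Omega_\tau$. This proves the blow-up assertion.

Let $O=(\operatorname{conv}\Omega_\tau)^\circ$ and $z^*\in O$. Choose $y_1,\dots,y_l\in\Omega_\tau$ whose convex hull contains a ball around $z^*$. For $z\in\Omega_\tau$ near $z^*$, monotonicity gives
$$u(\tau,z)\cdot(y_i-z)\le u(\tau,y_i)\cdot(y_i-z)\le C\qquad(i=1,\dots,l).$$
So $u(\tau,\cdot)$ is bounded near $z^*$. It follows that $\Omega_\tau\cap O$ is closed in $O$. It is also open and nonempty, so $O\subset\Omega_\tau\cap K^\circ$. The reverse inclusion holds because $\Omega_\tau\cap K^\circ$ is open.

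**(c)** Let a $\sigma$-path from $z_0\in K^\circ$ be a subequilibrium. By Lemma 2, for small $\varepsilon>0$ there are $\sigma$-paths from the $2n$ points $z_0\pm\varepsilon e_i$. These are subequilibria too.

Let $w$ be a $\lambda\sigma$-path from $z_0$, with $\lambda\in[0,1]$. Apply Lemma 3(i) at $t=0$ to $w$ and each of these $2n$ paths. This gives $\pm\psi_i(0)\le C$ for each $i$. By (8), $w$ is bounded independently of $\lambda$.

The set of $\lambda\in[0,1]$ for which such a $w$ exists is therefore closed. It is open by Lemma 2 and contains $1$. So it contains $0$, which means $z_0\in\Omega_\tau$. The converse is immediate.

If $z_0\in\partial K$, Lemma 2 gives subequilibria from all nearby interior points, and the first case applies to them.

**(d)** Sufficiency follows from (a). Conversely, let $\tilde u$ be a $C^1$ solution on $[0,T]\times K'$, and let $\tau\le T$. Along any solution of the differential equations in (4) with $z\in K'$, the error $e(t)=\tilde u(\tau-t,z(t))-\psi(t)$ satisfies
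$$\dot e=D_z\tilde u\,[b(z,\tilde u)-b(z,\psi)]+h(z,\tilde u)-h(z,\psi).$$
So $|\dot e|\le C|e|$, and if $e$ vanishes at one time it vanishes identically.

Along an equilibrium $e(\tau)=0$. Hence $\tilde u=u$ on $\Omega\cap([0,T]\times K')$. By (b), $\Omega_\tau\cap K'$ is then closed in $K'$, as well as open. So it equals $K'$ whenever $\tau\le T$ and $\tau<T^*$.

Suppose $T^*\le T$. Take $z_0\in K^\circ$ and solve the differential equations from $(z_0,\tilde u(T^*,z_0))$ for a short time $\delta>0$. Since $e(0)=0$,
$$\psi(\delta)=\tilde u(T^*-\delta,z(\delta))=u(T^*-\delta,z(\delta)).$$
The path therefore continues to an equilibrium of length $T^*$, contradicting (9). Thus $T<T^*$, which proves both necessity and uniqueness. ∎

## 5. Proof of Theorem 2

For $w=(z,\psi)$ and $y\in K$, put
$$P(w,y)=M(w)\cdot(z-y,\psi).$$
For an equilibrium $w$ and any $C^1$ path $y$ in $K$,

$$
\tfrac d{dt}\big[(z-y)\cdot\psi\big]=-P(w,y)-\dot y\cdot\psi. \tag{10}
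$$

The next lemma bounds $P$ at arbitrarily distant $z$ using only the data at moments near $y$. This is why no growth condition on the coupling is needed. It uses only (A1)–(A3).

**Lemma 4.** Let $w=(z,\psi)$ and $(y,\eta)$ lie in $K\times\mathbb R^n$, and let $0<\theta\le1$. Put $y_\theta=y+\theta(z-y)$ and $\eta_\theta=\eta+\theta(\psi-\eta)$. Then
$$P(w,y)-b(w)\cdot\eta\ \ge\ \theta^{-1}\big[\mathcal H(y,y_\theta,\eta_\theta)-\mathcal H(y_\theta,y_\theta,\eta)\big].$$

*Proof.* The left side equals $M(w)\cdot(z-y,\psi-\eta)$. By monotonicity along the segment from $(y,\eta)$ to $w$, it is at least
$$\theta^{-1}\big[-h(y_\theta,\eta_\theta)\cdot(y_\theta-y)+b(y_\theta,\eta_\theta)\cdot(\eta_\theta-\eta)\big].$$
The first term in brackets equals $\mathcal H(y,y_\theta,\eta_\theta)-\mathcal H(y_\theta,y_\theta,\eta_\theta)$. The function $\mathcal H(y_\theta,y_\theta,\cdot)$ is convex, since its gradient $b(y_\theta,\cdot)$ is monotone. So the second term is at least $\mathcal H(y_\theta,y_\theta,\eta_\theta)-\mathcal H(y_\theta,y_\theta,\eta)$. Adding the two proves the lemma. ∎

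Now assume (C), and let $q'=q/(q-1)$.

**Step 1: coercivity on a ball.** No nontrivial combination of the $\phi_i$ is constant. Hence there is a finite set $S\subset\mathbb R^d$ such that $\phi(S)$ affinely spans $\mathbb R^n$ and
$$\sum_{x\in S}|D(\psi\cdot\phi)(x)|^q\ge c|\psi|^q\quad\text{for all }\psi.$$

Let $y_*$ be the moment vector of the uniform measure on $S$. For some $\varepsilon\in(0,1)$, every point within distance $\varepsilon$ of $y_*$ is the moment vector of a probability measure on $S$ with all weights at least $1/(2|S|)$. Let $y=Z(\mu)$ and $z=Z(m)$ be two such points. Integrating (2) against $\mu$ and using (C), we get
$$c|\psi|^q-C\le\mathcal H(y,z,\psi)\le C(1+|\psi|^q).$$

**Step 2: global coercivity.** Let $w\in K\times\mathbb R^n$ be arbitrary, and put $\rho=1+|z-y_*|$ and $P=P(w,y_*)$. Apply Lemma 4 with $y=y_*$ and $\theta=\varepsilon/\rho$, so that $|y_\theta-y_*|\le\varepsilon$.

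With $\eta=0$, Step 1 gives $P\ge c\rho^{1-q}|\psi|^q-C\rho$. With general $\eta$, it gives $b(w)\cdot\eta-C\rho|\eta|^q\le P+C\rho$. Maximizing over $\eta$ and adding the two estimates, we obtain

$$
\frac{|\psi|^q}{\rho^{q-1}}+\frac{|b(w)|^{q'}}{\rho^{q'-1}}\le C\big(|P|+\rho\big). \tag{11}
$$

**Step 3: a logarithmic gain.** Let $0<\tau<T^*$, with $T^*$ as in (9). Fix an equilibrium $\bar w$ of length $\tau$ starting in $K^\circ$.

Suppose that $K^\circ\not\subset\Omega_\tau$. By Theorem 1(b), there are equilibria $w_j$ of length $\tau$ with
$$z_j(0)\to z^*\in K^\circ,\qquad N_j:=|\psi_j(0)|\to\infty.$$
We suppress $j$ where possible. All constants are independent of $j$.

We have
$$P=\Gamma(w,\bar w)+M(\bar w)\cdot(w-\bar w)+M(w)\cdot(\bar z-y_*,\bar\psi).$$
So (8) gives $\int_0^\tau(|P|+\rho)\,dt\le CN$. Since $|\dot\rho|\le|b(w)|$, inequality (11) yields
$$\int_0^\tau\Big|\frac d{dt}\rho^{1/q'}\Big|^{q'}dt+\int_0^\tau\frac{|\psi|^q}{\rho^{q-1}}\,dt\le CN.$$
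As $\rho(0)\le C$, Hölder's inequality applied to the first integral gives
$$\rho(t)^{q-1}\le C(1+tN^{q-1}).$$

Put $\delta=N^{(1-q)/2}$, which tends to $0$, and let $t_j$ minimize $|\psi|$ on $[0,\delta]$. The second integral gives
$$CN\ge|\psi(t_j)|^q\int_0^\delta\frac{dt}{1+tN^{q-1}}=|\psi(t_j)|^q\,N^{1-q}\log\big(1+N^{(q-1)/2}\big).$$
Therefore

$$
t_j\to0,\qquad |z(t_j)|\le CN^{1/2},\qquad |\psi(t_j)|\le\frac{CN}{(\log N)^{1/q}}. \tag{12}
$$

**Step 4: the contradiction.** Fix $y\in K$. With $E\ge0$ as in Lemma 3,
$$(z-y)\cdot\psi=E+(z-\bar z)\cdot\bar\psi+(\bar z-y)\cdot\psi.$$
By (12), this is at least $-o(N)$ at time $t_j$. Monotonicity and (8) also give
$$P(w,y)\ge M(y,0)\cdot(z-y,\psi)\ge-C_yN.$$
Integrating (10) over $[0,t_j]$, we conclude that
$$(z_j(0)-y)\cdot\psi_j(0)\ge-o(N_j).$$

Let the unit vector $\nu$ be a limit point of $\psi_j(0)/N_j$. Then $(z^*-y)\cdot\nu\ge0$ for all $y\in K$. This is impossible because $z^*\in K^\circ$. Hence $K^\circ\subset\Omega_\tau$ for all $\tau<T^*$.

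The solvability criterion now follows from (9) and Theorem 1(c),(d). For the last assertion, put $z_*=Z(m_*)$. The constant path $(z_*,0)$ solves (5) with $r=-h(z_*,0)$ and $s=g(z_*)$. By (2), it is a subequilibrium of every length. ∎

## 6. Proof of Theorem 3

Fix $z_0\in K$ and $T>0$. The set $\{\tau\in[0,T]:z_0\in\Omega_\tau\}$ is relatively open and contains $0$. To show that it is closed, it suffices to bound uniformly all equilibria $w$ from $z_0$ of length $\tau\le T$. Constants below depend only on $z_0$, $T$ and the data.

Averaging (2) over $x$ shows that $\mathcal H(y,z,\cdot)$ is convex for all $y,z\in K$. It also shows that
$$\mathcal H(y,z,0)\le C_R,\qquad g_0(z)+y\cdot g(z)\ge-C_R\qquad(y,z\in K,\ |z|\le R).$$
We call these the cost bounds.

**Step 1: a comparison path adapted to $w$.** For $\varepsilon\in(0,1)$, define $y(t)$ by $y(0)=z_0$ and

$$
\dot y=-B(y,y_\theta,0),\qquad y_\theta=y+\theta\,(z(t)-y),\qquad\theta=\frac{\varepsilon}{1+|z(t)-y|}. \tag{13}
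$$

By Lemma 1, $y$ stays in $K$. Note that $|y_\theta-y|\le\varepsilon$.

Let $\bar y$ solve $\dot{\bar y}=-b(\bar y,0)$ on $[0,T]$ with $\bar y(0)=z_0$. As long as $|y-\bar y|\le1$, we have $|\dot y-\dot{\bar y}|\le C(|y-\bar y|+\varepsilon)$. By Gronwall's lemma we can fix $\varepsilon$, independently of $w$, so that $y$ exists on $[0,\tau]$ and $|y-\bar y|\le1$. Thus $y$, $y_\theta$ and $\beta:=B(y,y_\theta,0)$ are uniformly bounded.

**Step 2: the bound on $z$.** Put $Q=P(w,y)-\beta\cdot\psi$. By (10),
$$Q=-\tfrac d{dt}[(z-y)\cdot\psi].$$
Convexity gives $\mathcal H(y,y_\theta,\eta_\theta)\ge\mathcal H(y,y_\theta,0)+\beta\cdot\eta_\theta$. Inserting this in Lemma 4, we get
$$Q-b(w)\cdot\eta\ \ge\ \theta^{-1}\big[\mathcal H(y,y_\theta,0)+(1-\theta)\beta\cdot\eta-\mathcal H(y_\theta,y_\theta,\eta)\big].$$

For $\eta=0$, the right side equals $\mathcal H(y,y_\theta,0)-\mathcal H(z,y_\theta,0)$. Hence $Q\ge-C$ by the cost bounds. Letting $\eta$ range over the unit ball gives
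$$|\dot z|=|b(w)|\le Q+C(1+|z|).$$
Finally, monotonicity of $g$ and the cost bounds give
$$\int_0^\tau Q\,dt=-(z-y)\cdot g(z)\big|_{t=\tau}\le-(z-y)\cdot g(y)\big|_{t=\tau}\le C.$$
Thus $\int_0^\tau|Q|\,dt\le C$, and Gronwall's lemma gives $|z|\le C$.

**Step 3: the bound on $\psi$.** For $\zeta\in K$, put
$$v(t,\zeta)=u_0(\tau-t,z(t))+\zeta\cdot\psi(t).$$
Then $\partial_tv=\mathcal H(\zeta,z,\psi)$ and $v(\tau,\zeta)=g_0(z(\tau))+\zeta\cdot g(z(\tau))$.

Fix $(t_0,\zeta_0)\in[0,\tau]\times K$. We follow two affine flows from this point. Both exist up to time $\tau$, and both stay in $K$ by Lemma 1.

Along $\dot\zeta=-B(\zeta,z,\psi)$, convexity and the cost bounds give
$$\tfrac d{dt}v(t,\zeta(t))=\mathcal H(\zeta,z,\psi)-B(\zeta,z,\psi)\cdot\psi\le\mathcal H(\zeta,z,0)\le C.$$
Since $v(\tau,\cdot)\ge-C$ on $K$, we get $v(t_0,\zeta_0)\ge-C$.

Along $\dot\zeta=-B(\zeta,z,0)$, Step 2 gives $|\zeta|\le C(1+|\zeta_0|)$. Convexity gives
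$$\tfrac d{dt}v(t,\zeta(t))\ge\mathcal H(\zeta,z,0)\ge-C(1+|\zeta_0|).$$
Hence $v(t_0,\zeta_0)\le C(1+|\zeta_0|)$.

The affine function $v(t_0,\cdot)$ is therefore uniformly bounded on a fixed ball in $K$. So its gradient $\psi(t_0)$ is uniformly bounded. ∎

## 7. Examples

**Example 1 (blow-up under the hypotheses of [1]).** Take $d=n=1$, $a=0$, and
$$\phi=\tfrac12x^2,\qquad H=\tfrac12p^2,\qquad g_0=0,\qquad g(z)=-1-e^{-z}.$$
Then $K=[0,\infty)=\phi(\mathbb R)$, $h=\psi^2$ and $b=2z\psi$. We have $\Gamma=(z+\bar z)(\psi-\bar\psi)^2\ge0$, and $g$ is strictly increasing. So all hypotheses of [1, Theorem 3.1] hold.

At $z=0$, equation (3) reads $\partial_\tau u=-u^2$ with $u(0,0)=-2$. Its solution blows up at $\tau=1/2$.

More precisely, the equilibrium of length $\tau$ ending at $\zeta$ exists exactly when $1+\tau g(\zeta)>0$, and it starts at $\zeta(1+\tau g(\zeta))^2$. Hence
$$\Omega_\tau=\begin{cases}[0,\infty),&\tau<1/2,\\ (0,\infty),&1/2\le\tau<1,\\ \emptyset,&\tau\ge1.\end{cases}$$
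So $T^*$ can be finite, $K^\circ$ cannot be replaced by $K$ in Theorem 2, and condition 2 cannot be dropped from Theorem 3.

**Example 2 (the dichotomy needs coercivity).** Take $d=n=2$, $a=0$, $G=0$, and
$$\phi=(x_1,\tfrac12x_2^2),\qquad H=\tfrac12p_2^2+z_2x_1-\tfrac12z_1x_2^2,\qquad z=Z(m).$$
Then $h=(z_2,\psi_2^2-z_1)$ and $b=(0,2z_2\psi_2)$, and (A1)–(A3) hold. Along an equilibrium, $z_1$ is constant and $\dot\psi_2=\psi_2^2-z_1$ with $\psi_2(\tau)=0$. Once $\psi_2$ is known, the remaining equations are linear. Thus
$$\Omega_\tau=\{z\in K:z_1>-\pi^2/(4\tau^2)\}.$$
For every $\tau>0$, this set is nonempty and does not contain $K^\circ$.

**Example 3 (mean and covariance in any dimension).** Let $\phi(x)=(x,\frac12xx^T)$, with second component in the space of symmetric matrices. Then
$$K=\{(\mu,S):2S-\mu\mu^T\ge0\}$$
is closed. Its boundary corresponds to singular covariance, while $\phi(\mathbb R^d)$ corresponds to zero covariance. So the boundary hypothesis of [1] fails for every $d\ge2$.

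Let $a\ge0$ be constant, and with $z=Z(m)$ let
$$H=\tfrac12|p|^2-\phi(x)\cdot f(z),\qquad G=\phi(x)\cdot g(z).$$
Here $f\in C^2$ and $g\in C^1$ are monotone on $K$. They may grow arbitrarily fast and need not be gradients. Conditions (A1), (A2) and (C) are immediate. Condition (A3) follows from the Lasry–Lions identity
$$\Gamma=(f(z)-f(\bar z))\cdot(z-\bar z)+\tfrac12\int\big|D\big((\psi-\bar\psi)\cdot\phi\big)\big|^2\,d(m+\bar m),$$
where $z=Z(m)$ and $\bar z=Z(\bar m)$. We obtain two conclusions.

- If the matrix components of $f$ and $g$ are positive definite on $K$, Theorem 3 gives a classical solution of (1) for all times on all of $\mathcal P_2$.
- If $a=0$ and they are both positive definite at just one point of $K$, Theorem 2 gives a classical solution for all times on all measures with invertible covariance.

## 8. The reduced form loses no solutions

The paper [1] constructs one solution of the mean field game system
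$$
\begin{aligned}
&-\partial_tv-\operatorname{tr}(aD^2v)+H(x,m_t,Dv)=0,\qquad v(\tau,\cdot)=G(\cdot,m_\tau),\\
&\partial_tm-\textstyle\sum_{i,j}\partial_{ij}(a_{ij}m)-\operatorname{div}\big(m\,D_pH(x,m_t,Dv)\big)=0.
\end{aligned}
$$
We show that in a standard class every solution has the reduced form. In that class, the nonexistence for $\tau\ge T^*$ therefore applies to the game itself.

**Proposition 4.** Assume (A1)–(A3), that $H$ is convex in $p$, and that $|D\phi|\le C(1+|x|^{k-1})$. Assume also that
$$|a(x,m)|^{1/2}+\big|D_pH\big(x,m,D(\psi\cdot\phi)(x)\big)\big|\le C_R(1+|x|)\quad\text{when }|Z(m)|+|\psi|\le R.$$
Let $(v,m)$ solve the system above, with $v$ a classical solution of polynomial growth and $m\in C([0,\tau];\mathcal P_k)$ a distributional solution. Suppose $|D_pH(x,m_t,Dv)|\le C(1+|x|)$. Then $Z(m_0)\in\Omega_\tau$ and $v(t,x)=U(\tau-t,x,m_t)$.

*Proof.* Put $z(t)=Z(m_t)$. Solve $\dot\psi=h(z,\psi)$ and $\dot\psi_0=h_0(z,\psi)$ backward from the values $g(z(\tau))$ and $g_0(z(\tau))$. On any compact interval of existence $[t_0,\tau]$, the function $\tilde v=\psi_0+\psi\cdot\phi$ solves the same terminal value problem as $v$.

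By convexity, each of $W=\pm(v-\tilde v)$ satisfies
$$-\partial_tW-\operatorname{tr}(aD^2W)+\beta\cdot DW\le0,\qquad W(\tau,\cdot)=0,$$
for some drift $\beta$ of at most linear growth. Compare $W$ with the strict supersolution $\varepsilon e^{\Lambda(\tau-t)}(1+|x|^2)^l$, where first $l$ and then $\Lambda$ is chosen large. Letting $\varepsilon\to0$ gives $v=\tilde v$.

Since $v$ is locally bounded and $1,\phi_1,\dots,\phi_n$ are independent, $(\psi_0,\psi)$ stays bounded. It therefore exists on all of $[0,\tau]$.

Test the equation for $m$ against $\chi(x/R)\phi(x)$, where $\chi$ is a smooth cutoff equal to $1$ on the unit ball. The terms containing derivatives of $\chi$ are bounded by $C(1+|x|^k)\mathbf 1_{\{|x|\ge R\}}$. Letting $R\to\infty$ and using (6) gives $\dot z=-b(z,\psi)$. Thus $(z,\psi)$ is an equilibrium, and Theorem 1(a) concludes the proof. ∎

**Remark (finite state spaces).** Apart from the statements about $u_0$ and $U$, the proof of Theorem 1 uses only $C^1$ regularity, monotonicity, invariance of $K$ and $K^\circ$, and symmetry of $D_\psi b$. It therefore also applies, with $K=\mathbb R^N$, to the finite-state equation $\partial_tU+(\mathsf F\cdot\nabla)U=\mathsf G$ of [1, §2]. It suffices that $(\mathsf G,\mathsf F)$ and the initial datum are $C^1$ and monotone, and that $D_U\mathsf F$ is symmetric.

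## References

1. J.-M. Lasry, P.-L. Lions, B. Seeger, *Dimension reduction techniques in deterministic mean field games*, Comm. Partial Differential Equations 47 (2022); arXiv:2105.02718.
2. C. Bertucci, J.-M. Lasry, P.-L. Lions, *Master equation for the finite state space planning problem*, arXiv:2002.09330.
3. C. Bertucci, *Monotone solutions for mean field games master equations: finite state space and optimal stopping*, arXiv:2007.11854.
4. R. T. Rockafellar, P. R. Wolenski, *Convexity in Hamilton–Jacobi theory I: dynamics and duality*, SIAM J. Control Optim. 39 (2000).
5. P. J. Graber, A. R. Mészáros, *On some mean field games and master equations through the lens of conservation laws*, Math. Ann. (2024); arXiv:2208.10360.
6. M. Li, C. Mou, Z. Wu, C. Zhou, *Linear-quadratic mean field games of controls with non-monotone data*, arXiv:2206.01732.
7. P. Cardaliaguet, F. Delarue, J.-M. Lasry, P.-L. Lions, *The Master Equation and the Convergence Problem in Mean Field Games*, Ann. of Math. Studies 201, 2019.
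8. M. Bansil, A. R. Mészáros, C. Mou, *Global well-posedness of displacement monotone degenerate mean field games master equations*, SIAM J. Control Optim. (2025).
9. J.-M. Lasry, P.-L. Lions, *Mean field games*, Jpn. J. Math. 2 (2007).
10. Y. Hu, S. Peng, *Solution of forward-backward stochastic differential equations*, Probab. Theory Related Fields 103 (1995).
11. G. J. Minty, *On the maximal domain of a "monotone" function*, Michigan Math. J. 8 (1961).
12. R. T. Rockafellar, *Local boundedness of nonlinear, monotone operators*, Michigan Math. J. 16 (1969).
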